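\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem*{theo*}{Theorem}
\newtheorem*{nota*}{Notation}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\newtheorem{ex}[theo]{Example}

\def\P{\mathcal P}
\def\A{\mathcal A}
\def\U{\mathcal U}
\def\F{\mathbb F}
\def\Sy{\mathfrak S}
\def\Hom{\mathsf{Hom}}

\title{Free unstable algebras over an operad\\ and the total Steenrod power}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We give a short proof of Ikonicoff's theorem that the free unstable algebra on a connected reduced unstable module, over an operad with a symmetric central operation, is a free algebra. We start from the free algebra and obtain its whole Steenrod action from a single endomorphism. The proof also determines exactly which operations satisfy the conclusion of the theorem.
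\end{abstract}
\tableofcontents

\section{Introduction}
In this article, we give a direct construction of free unstable algebras over an operad. A classical unstable algebra \cite{SE,LS} is a commutative algebra with a compatible unstable action of the Steenrod algebra, in which the top operation $P_0$ is the Frobenius map. Ikonicoff extended this notion to algebras over an operad $\P$, first over $\F_2$ \cite{I1} and then over any finite field $\F_q$ \cite{I2}. One fixes an operation $\star\in\P(q)$, and requires $P_0$ to be the map $\phi\colon a\mapsto\star(a,\dots,a)$. The resulting objects are called $\star$-unstable $\P$-algebras, and the free one on an unstable module $M$ is denoted by $K_\P^\star(M)$.

Our purpose is to give a simpler proof of the main result of \cite{I2}, which is Theorem 11.5 there:
\begin{theo*}[Theorem \ref{theo:main}]
Suppose that $\star\in\P(q)^{\Sy_q}$ is $\P$-central, and that $M$ is a connected reduced unstable module. Then $K_\P^\star(M)$ is isomorphic, as a graded $\P$-algebra, to the free $\P$-algebra on the graded vector space $\Sigma\Omega M$.
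\end{theo*}
The case $q=2$ is the main result of \cite{I1}. As noted in \cite{I2}, the case of commutative algebras was observed by Kuhn \cite[p.~4223]{K}.

The shortest earlier proof that we know is that of \cite{I2}, which follows suggestions of a referee. It starts from a quotient of the free $\P$-algebra on $M$, by relations involving the iterates of $\star$ of arity $q^k$. The effect of each $P^i$ on these relations is computed by a Cartan expansion and a count of multinomial coefficients. The quotient is then recognised as a free algebra by means of a morphism of monads, its associated adjunction, and the category of $\P$-algebras in modules over the bialgebra $\F_q[d]$.

We go in the opposite direction. We start from the free $\P$-algebra on $\Sigma\Omega M$, so that there is no quotient to recognise, and we put a Steenrod action on it. This is easy because the total power $T=\sum_iP^i$ is to be an algebra endomorphism. It can therefore be prescribed on the generators, and it commutes with $\phi$ for no other reason than that it preserves $\star$. The iterates of $\star$, the multinomial count and the auxiliary categories are then not needed. Each verification consists in comparing two algebra morphisms on generators.

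We keep two ideas from \cite{I2}: centrality makes $\phi$ an endomorphism, and a connected reduced module is free under $P_0$. Property \eqref{eq:ext} below is an elementwise counterpart of \cite[Proposition 6.5 and Lemma 11.4]{I2}. Prescribing the total power on generators is the classical way of making the Steenrod algebra act on a polynomial algebra, see \cite[Section 1]{Sm}, and the lemmas of Section \ref{sec:steenrod} are standard, see \cite[Section 1.7]{LS} and \cite[Lemma 11.1]{I2}. We include proofs of all that we use: the only result quoted in the proof of the theorem is the presentation of the Steenrod algebra as a bialgebra.

Finally, we show that the conclusion of the theorem holds for an arbitrary $\star\in\P(q)$ if and only if $\phi$ is an endomorphism of every $\P$-algebra (Proposition \ref{prop:sharp}).

\begin{nota*}\leavevmode
\begin{itemize}
\item We work over the field $\F$ with $q=p^\alpha$ elements, and $\Sy_n$ is the $n$-th symmetric group.
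\item Gradings are non-negative, and no sign rule is used.
\item Linear maps and morphisms of $\P$-algebras need not preserve degrees unless this is stated.
\end{itemize}
\end{nota*}

\section{Operads and central operations}\label{sec:operads}
In this section, we fix our vocabulary on operads, for which we refer to \cite{LV}, and we study the map $\phi$.

Let $\P$ be an operad in $\F$-vector spaces. The free $\P$-algebra on a vector space $V$ is
\[S(\P,V)=\bigoplus_{n\ge0}\P(n)\otimes_{\Sy_n}V^{\otimes n}.\]
If $V$ is graded, so is $S(\P,V)$, with $\P$ placed in degree $0$.

\begin{defi}[Frobenius map, central operations {\cite[Section 6]{I2}}]
Fix $\star\in\P(q)$. The \textbf{Frobenius map} of a $\P$-algebra is $\phi(a)=\star(a,\dots,a)$. Every morphism of $\P$-algebras $g$ satisfies $g\phi=\phi g$.

The operation $\star$ is \textbf{$\P$-central} if, for every $n\ge0$ and $\mu\in\P(n)$, the following relation between operations in the $qn$ variables $a_{ik}$ holds in $\P$:
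\[
\star\big(\mu(a_{11},\dots,a_{1n}),\dots,\mu(a_{q1},\dots,a_{qn})\big)
=\mu\big(\star(a_{11},\dots,a_{q1}),\dots,\star(a_{1n},\dots,a_{qn})\big).
\]
\end{defi}

\begin{lemm}\label{lemm:phi}
If $\star\in\P(q)^{\Sy_q}$ is $\P$-central, then $\phi$ is an endomorphism of every $\P$-algebra.
\end{lemm}
\begin{proof}
For $\lambda\in\F$, we have $\phi(\lambda a)=\lambda^q\phi(a)=\lambda\phi(a)$. Since $\star$ is symmetric, $\phi(a+b)$ expands by the binomial formula, and $p$ divides $\binom qi$ for $0<i<q$. So $\phi(a+b)=\phi(a)+\phi(b)$. Centrality, with $a_{ik}=a_k$, reads $\phi\,\mu(a_1,\dots,a_n)=\mu(\phi a_1,\dots,\phi a_n)$.
\end{proof}

\section{Unstable modules, the total power}\label{sec:steenrod}
In this section, we recall the definitions of unstable modules and algebras, and we record the basic properties of the operators $T$ and $P_0$.

\begin{defi}[The Steenrod algebra {\cite[Theorem 3.2 and Proposition 4.1]{Sm}}]
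The \textbf{Steenrod algebra of reduced powers} $\A(q)$ is the cocommutative bialgebra with generators $P^i$ of degree $(q-1)i$, where $P^0=1$, with coproduct $\Delta P^i=\sum_kP^k\otimes P^{i-k}$, and with the Adem relations
\[
P^iP^n=\sum_{0\le qk\le i}(-1)^{i-qk}\binom{(q-1)(n-k)-1}{i-qk}P^{i+n-k}P^k\qquad(i<qn).
\]
\end{defi}

\begin{defi}[Unstable modules]
A graded $\A(q)$-module $M$ is \textbf{unstable} if $P^iM^n=0$ for $i>n$. These modules and the degree-preserving $\A(q)$-linear maps form a category $\U(q)$. The \textbf{total power} $T$ and the \textbf{top power} $P_0$ are the linear self-maps of $M$ given by
\[Tx=\sum_{i=0}^nP^ix,\qquad P_0x=P^nx\qquad(x\in M^n).\]
The module $M$ is \textbf{connected} if $M^0=0$, and \textbf{reduced} if $P_0$ is injective. The \textbf{suspension} $\Sigma\colon\U(q)\to\U(q)$ raises all degrees by one, and $\Omega$ denotes its left adjoint.
\end{defi}

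For homogeneous $x$, the $P^ix$ are the homogeneous components of $Tx$. So a graded subspace is a submodule as soon as it is stable under $T$, and a degree-preserving linear map is $\A(q)$-linear as soon as it commutes with $T$.

\begin{lemm}\label{lemm:commute}
In any unstable module $M$, one has $TP_0=P_0T$. Moreover, $\Sigma\Omega M\cong M/P_0M$.
\end{lemm}
\begin{proof}
Let $x\in M^n$ and $i<qn$. Since $P^kx$ has degree $n+(q-1)k$, the term $P^{i+n-k}P^kx$ of the Adem relation vanishes when $qk<i$. Hence $P^iP_0x$ equals $P_0P^{i/q}x$ if $q$ divides $i$, and $0$ otherwise. This also holds for $i=qn$, where both sides are $P_0P_0x$, and for $i>qn$, where both are $0$. Summing over $i$ gives $TP_0=P_0T$.

It follows that $P_0M$ is a submodule. By the definition of instability, an unstable module is a suspension exactly when $P_0$ vanishes on it. So $M/P_0M=\Sigma M'$ with $M'$ unstable, and $\Hom(M,\Sigma N)=\Hom(\Sigma M',\Sigma N)=\Hom(M',N)$ in $\U(q)$. Thus $M'\cong\Omega M$.
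\end{proof}

\begin{defi}[Unstable algebras {\cite[Sections 9--11]{I2}}]
A \textbf{$\P$-algebra in $\U(q)$} is a graded $\P$-algebra $A$ with an unstable module structure satisfying the Cartan formula
\[P^i\mu(a_1,\dots,a_n)=\sum_{i_1+\dots+i_n=i}\mu(P^{i_1}a_1,\dots,P^{i_n}a_n)\qquad(\mu\in\P(n)).\]
It is \textbf{$\star$-unstable} if $P_0a=\phi(a)$ for all homogeneous $a$. When $\phi$ is linear, this means $P_0=\phi$.

The \textbf{free $\star$-unstable $\P$-algebra} on $M$ is a $\star$-unstable $\P$-algebra $K_\P^\star(M)$ with a map $j\colon M\to K_\P^\star(M)$ in $\U(q)$, such that any map in $\U(q)$ from $M$ to a $\star$-unstable $\P$-algebra is of the form $gj$ for a unique morphism $g$ of $\P$-algebras in $\U(q)$.
\end{defi}

For example, $S(\P,M)$ is a $\P$-algebra in $\U(q)$ for any unstable module $M$. Indeed, the coproduct makes $M^{\otimes n}$ an unstable module on which $\Sy_n$ acts $\A(q)$-linearly, and the Cartan formula holds because the operations of $S(\P,M)$ concatenate tensors.

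\begin{lemm}\label{lemm:endo}
The maps $T$ and $P_0$ are $\P$-algebra endomorphisms of any $\P$-algebra in $\U(q)$.
\end{lemm}
\begin{proof}
For $T$, sum the Cartan formula over $i$. For $P_0$, take $a_k$ homogeneous of degree $d_k$, and $i=d_1+\dots+d_n$. By instability, only the term with $i_k=d_k$ for all $k$ can be non-zero.
\end{proof}

\section{Free unstable algebras}\label{sec:free}
In this section, we prove the theorem by showing that a free $\P$-algebra has the universal property of $K_\P^\star(M)$.

\begin{theo}\label{theo:main}
Suppose that $\star\in\P(q)^{\Sy_q}$ is $\P$-central, and that $M$ is a connected reduced unstable module. Then $K_\P^\star(M)$ is isomorphic to $S(\P,\Sigma\Omega M)$ as a graded $\P$-algebra.
\end{theo}
\begin{proof}
Choose a graded vector space complement $V$ of $P_0M$ in $M$, and let $L=S(\P,V)$. By Lemma \ref{lemm:commute}, $V\cong\Sigma\Omega M$. Since $M$ is reduced, each homogeneous element of $M$ is uniquely of the form $v+P_0y$ with $v\in V$ and $y\in M$. Since $M$ is connected, $y$ is zero or of smaller degree. Both $P_0$ and $\phi$ are linear (Lemma \ref{lemm:phi}) and multiply degrees by $q$. So the formula
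\[j(v+P_0y)=v+\phi(jy)\]
defines, by induction on the degree, a degree-preserving linear map $j\colon M\to L$ with $jP_0=\phi j$. Its image contains $V$, so a morphism of $\P$-algebras out of $L$ is determined by its composite with $j$.

For a linear map $f$ from $M$ to a $\P$-algebra $A$, let $\hat f\colon L\to A$ be the morphism of $\P$-algebras extending $f|_V$. Then
\begin{equation}\label{eq:ext}\tag{$*$}
fP_0=\phi f\quad\Longrightarrow\quad\hat fj=f,
\end{equation}
because, by the same induction, $\hat fj(v+P_0y)=fv+\phi(\hat fjy)=fv+\phi(fy)=f(v+P_0y)$.

\medskip\noindent\emph{The Steenrod action.} By Lemma \ref{lemm:commute}, $jTP_0=jP_0T=\phi jT$. So \eqref{eq:ext}, applied to $f=jT$, gives a $\P$-algebra endomorphism $\tau$ of $L$ with $\tau j=jT$. Let $\pi\colon S(\P,M)\to L$ be the morphism of $\P$-algebras extending $j$. It is onto and preserves degrees. The maps $\pi T$ and $\tau\pi$ are morphisms of $\P$-algebras (Lemma \ref{lemm:endo}) which agree on $M$, so they are equal. Hence $\ker\pi$ is stable under $T$, and is therefore a submodule. Through $\pi$, the algebra $L$ thus becomes a $\P$-algebra in $\U(q)$, and $j$ becomes a map in $\U(q)$.

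\medskip\noindent\emph{Instability.} We now have $P_0j=jP_0=\phi j$. As $P_0$ and $\phi$ are $\P$-algebra endomorphisms of $L$ (Lemmas \ref{lemm:endo} and \ref{lemm:phi}), they are equal. So $L$ is $\star$-unstable.

\medskip\noindent\emph{The universal property.} Let $A$ be $\star$-unstable and let $f\colon M\to A$ be a map in $\U(q)$. Then $fP_0=P_0f=\phi f$. By \eqref{eq:ext}, $\hat fj=f$, and $\hat f$ is the only morphism of $\P$-algebras with this property. It preserves degrees, since $f|_V$ does. Finally,
\[\hat fTj=\hat fjT=fT=Tf=T\hat fj,\]
so the morphisms of $\P$-algebras $\hat fT$ and $T\hat f$ are equal, and $\hat f$ is $\A(q)$-linear. Hence $L\cong K_\P^\star(M)$.
\end{proof}

\begin{rema}
The proof also identifies $L$ with the model for $K_\P^\star(M)$ used in \cite{I2}, namely the quotient of $S(\P,M)$ by the relations $P_0^kx=\phi^kx$ for $x\in M$ and $k\ge0$. Morphisms of $\P$-algebras out of this quotient correspond to the linear maps $f$ on $M$ with $fP_0=\phi f$. By \eqref{eq:ext}, so do morphisms out of $L$.
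\end{rema}

\section{Applications}\label{sec:appl}
In this section, we find the exact hypothesis on $\star$ under which Theorem \ref{theo:main} holds, and we give an example in which $\star$ is not symmetric.

\begin{prop}\label{prop:sharp}
For any $\star\in\P(q)$, the following are equivalent:
\begin{enumerate}
\item The map $\phi$ is an endomorphism of every $\P$-algebra.
\item For every connected reduced unstable module $M$, the algebra $K_\P^\star(M)$ exists and is isomorphic to $S(\P,\Sigma\Omega M)$ as a graded $\P$-algebra.
\end{enumerate}
\end{prop}
\begin{proof}
The proof of Theorem \ref{theo:main} uses the hypotheses on $\star$ only through the conclusion of Lemma \ref{lemm:phi}. So the first condition implies the second.

Conversely, recall that $\F[x_1,\dots,x_n]$ is an unstable algebra, with $x_i$ of degree $1$ and $Tx_i=x_i+x_i^q$ \cite[Section 1]{Sm}. The elements $x_i^{q^k}$ span a connected reduced submodule $M$, and $M/P_0M$ has basis $x_1,\dots,x_n$. Under the second condition, the free $\P$-algebra on $x_1,\dots,x_n$ therefore has a $\star$-unstable structure. In it, $\phi$ agrees on homogeneous elements with the endomorphism $P_0$. This gives $\phi\,\mu(x_1,\dots,x_n)=\mu(\phi x_1,\dots,\phi x_n)$ for $\mu\in\P(n)$ and, taking $n=2$, $\phi(x_1+x_2)=\phi x_1+\phi x_2$. These identities between free generators then hold in every $\P$-algebra, and $\phi$ always commutes with scalars.
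\end{proof}

\begin{ex}
Let $q>2$, let $\P$ be the operad of unital associative algebras in which all commutators are central, and let $\star$ be the $q$-fold product. Given elements $a,b$ of such an algebra, put $c=[b,a]$. Then $ca=[ba,a]$ is central, so $c^2=[b,ca]=0$. Reordering words with the rule $ba=ab+c$ gives
\[(ab)^q=a^qb^q+\binom q2c\,a^{q-1}b^{q-1},\qquad(a+b)^q=a^q+b^q+\binom q2c\,(a+b)^{q-2}.\]
Since $p$ divides $\binom q2$, the map $\phi$ is an endomorphism. This is a known fact; see \cite{Pc} for general Lie nilpotent algebras. By Proposition \ref{prop:sharp}, $K_\P^\star(M)$ is a free $\P$-algebra for every connected reduced $M$.

However, $\star$ is not fixed by $\Sy_q$. If it were, setting $q-2$ inputs equal to $1$ would show that all $\P$-algebras are commutative. The upper triangular $3\times3$ matrices with constant diagonal form a $\P$-algebra which is not.
\end{ex}

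\end{document}
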